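\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{A short proof of the joint large deviation principle for the empirical measure and empirical flow of Markov renewal processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the joint large deviation principle of Jia, Jiang and Wu [Electron. J. Probab. 29 (2024)] for the empirical measure and empirical flow of a Markov renewal process on a countable set. The lower bound is obtained by changing the law of the excursions from one state and applying convex duality once. It needs no construction of approximating chains, and no ergodic theorem beyond the strong law for independent variables. The proof covers both the bounded weak* topology and the strong $L^1$ topology on flows. It also shows that the transition graph need not be locally finite.
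\end{abstract}

\section{Introduction}
A Markov renewal process moves between states as a Markov chain does, but its waiting times may have arbitrary distributions. Two statistics describe its behavior over a long time. The empirical measure records how time is shared among the states and the waiting times, and the empirical flow records how often each edge is crossed. They are studied jointly because the large deviation principle (LDP) for the pair has an explicit rate function.

For Markov processes on noncompact spaces, Donsker and Varadhan \cite{DV3,DV4} proved LDPs under conditions of Lyapunov type. For continuous-time chains, a weak joint LDP for the measure and the flow is due to de La Fortelle \cite{dLF}, and the full LDP to Bertini, Faggionato and Gabrielli \cite{BFG1,BFG2}. Mariani and Zambotti \cite{MZ} treated arbitrary waiting times on a finite state space. Jia, Jiang and Wu \cite{JJW} extended their result to countable state spaces with a locally finite transition graph.

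Much of the work in \cite{JJW} goes into the lower bound.\footnote{Statements and numbers quoted from \cite{JJW} refer to its arXiv version.} There the transition kernel is tilted so that a given pair $(\mu,Q)$ becomes typical. This is done when $Q$ defines an irreducible chain and $\mu$ puts no mass on infinite waiting times. The other pairs are reached by two approximations. The first rests on an inductive construction of a positive recurrent chain whose invariant measure decays at a prescribed speed \cite[Lemmas 4.15 and 4.16]{JJW}. The second, taken from \cite{MZ}, moves the mass at infinity to long finite waiting times.

Our purpose is to prove the LDP of \cite{JJW} without these constructions. We fix a state and change the law of the independent excursions from it. The resulting lower bound has a convex cost, so it suffices to compare the affine minorants of that cost with the rate function. Each minorant yields a positive superharmonic function of a weighted kernel, and Young's inequality then gives the comparison (Lemma \ref{lem:key}). This one lemma applies to all pairs $(\mu,Q)$, including reducible flows and measures with mass at infinity.

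The other steps also become shorter. For the bounded weak* topology, exponential tightness follows from a single supermartingale, and the induced process on a finite set \cite[Proposition 4.4 and Lemma 4.6]{JJW} is not needed. For the strong topology, no auxiliary process on edges is needed. In the upper bound we prove only that the flow into a state cannot exceed the flow out of it. Equality follows by summing over the states, and this removes the assumption of local finiteness. For continuous-time chains, that assumption was removed in \cite{BFG1} by contraction from the process-level LDP.

Several ingredients come from earlier work. The supermartingale method is that of Donsker and Varadhan. Our upper bound follows the scheme of \cite{BFG1,MZ,JJW}, with a continuous variant of the test functions of \cite{MZ}. Regeneration was applied to large deviations of Markov additive processes by Ney and Nummelin \cite{NN}; see also the general lower bound of de Acosta and Ney \cite{dAN}. Building a superharmonic function from first passage weights is a classical device for nonnegative matrices \cite{VJ}. Lemma \ref{lem:tilt} is the usual change of measure argument, and a closely related bound for renewal-reward processes is derived from Cram\'er's theorem by Zamparo \cite{Z}. For discrete-time chains, Daures \cite{Da} obtains a weak LDP for the pair empirical measure by subadditivity. No result of these papers is assumed below.

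Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} states the compactness conditions and the two theorems. Section \ref{sec:weak} contains the proof for the bounded weak* topology. Section \ref{sec:strong} adds the one estimate required for the strong topology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov renewal processes}
We write $\mathcal P(\mathcal X)$ for the Borel probability measures on a Polish space $\mathcal X$, with the weak topology, and $m(f)$ for the integral of $f$ against a measure $m$. The letter $s$ is the waiting time variable, as in $\psi(e^{\lambda s})$. The positive and negative parts of $a$ are $a_+$ and $a_-$. We use the conventions $0\cdot\infty=0$ and $1/\infty=0$. The level sets of a function $f$ are the sets $\{f\le r\}$, $r\in\RR$.

Let $V$ be a countable discrete space, $P=(p_{xy})$ a stochastic matrix on $V$ with rows $p_x$, and $E=\{(x,y):p_{xy}>0\}$. For each $x\in V$ let $\psi_x\in\mathcal P(0,\infty)$.

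\begin{definition}
A \emph{Markov renewal process} with kernel $(P,(\psi_x))$ consists of a Markov chain $(X_k)_{k\ge0}$ with matrix $P$ and waiting times $(\tau_k)_{k\ge1}$ which, given the chain, are independent with laws $\psi_{X_{k-1}}$. Its law is $\PP_\gamma$ if $X_0$ has law $\gamma$, and $\PP_x$ if $X_0=x$.
\end{definition}

Equivalently, given $\mathcal F_n=\sigma(X_0,\dots,X_n,\tau_1,\dots,\tau_n)$, the pair $(X_{n+1},\tau_{n+1})$ has law $p_{X_n}\otimes\psi_{X_n}$. We fix $\gamma\in\mathcal P(V)$ and make one standing assumption.

\begin{assumption}\label{ass}
The matrix $P$ is irreducible and recurrent.
\end{assumption}

Put $S_n=\tau_1+\dots+\tau_n$ and $N_t=\max\{n\ge0:S_n\le t\}$. The initial state is visited infinitely often, with i.i.d.\ positive waiting times, so $S_n\to\infty$ almost surely. Hence $N_t+1=\min\{n:S_n>t\}$ is a finite stopping time.

\subsection{Empirical measure and empirical flow}
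Let $L^1_+(E)$ be the cone of nonnegative summable functions on $E$, with norm $\|\cdot\|$. For $Q\in L^1_+(E)$, extended by zero outside $E$, set
\[
Q^+(x)=\sum_yQ(x,y),\qquad Q^-(x)=\sum_yQ(y,x),\qquad \langle Q,F\rangle=\sum_{(x,y)\in E}Q(x,y)F(x,y).
\]
The empirical measure and the empirical flow at time $t>0$ are
\[
\mu_t=\frac1t\int_0^t\delta_{(X_{N_r},\tau_{N_r+1})}\,\dd r,\qquad
Q_t=\frac1t\sum_{k=1}^{N_t+1}\delta_{(X_{k-1},X_k)}.
\]
The pair $Z_t=(\mu_t,Q_t)$ takes values in $\Lambda=\mathcal P(V\times(0,\infty])\times L^1_+(E)$, where $(0,\infty]$ has the order topology. By definition,
\begin{equation}\label{eq:overshoot}
t\mu_t(f)=\sum_{k=1}^{N_t+1}\tau_kf(X_{k-1},\tau_k)-(S_{N_t+1}-t)f(X_{N_t},\tau_{N_t+1}),
\end{equation}
where $0<S_{N_t+1}-t\le\tau_{N_t+1}$. We also have
\begin{equation}\label{eq:pathwise}
\mu_t(1/s)\le\|Q_t\|=\frac{N_t+1}{t},\qquad tQ_t^-(x)\le tQ_t^+(x)+1.
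\end{equation}

Two topologies on $L^1(E)=C_0(E)^*$ are considered, and each gives a Hausdorff product topology on $\Lambda$. The \emph{strong} topology is the norm topology. A set is open in the \emph{bounded weak*} topology if its trace on every closed ball is relatively weak* open. This topology lies between the topology of pointwise convergence and the strong topology, and closed balls are compact for it by the Banach--Alaoglu theorem.

\subsection{Two standard facts}
The relative entropy of two probability measures is $H(m|m')=m(\log\frac{\dd m}{\dd m'})$ if $m\ll m'$, and $\infty$ otherwise. It is convex in $m$ and additive for product measures. On a Polish space, the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ} reads
\begin{equation}\label{eq:DV}
H(m|m')=\sup_{\varphi\in C_b}\big\{m(\varphi)-\log m'(e^\varphi)\big\}
=\sup\big\{m(\varphi):\varphi\in C_b,\ m'(e^\varphi)<1\big\}.
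\end{equation}
We also use the Fenchel--Moreau theorem \cite[Lemma 4.5.8]{DZ}: on a Hausdorff locally convex space, a convex lower semicontinuous function with values in $[0,\infty]$ is the supremum of its continuous affine minorants.

\section{Main results}\label{sec:main}

\subsection{Compactness conditions}
For $x\in V$ and $r>0$, let
\[
\zeta(x)=\sup\{\lambda\ge0:\psi_x(e^{\lambda s})<\infty\},\qquad
\theta_x(r)=\sup\{\lambda\in\RR:\psi_x(e^{\lambda s})\le r\}.
\]
The function $\lambda\mapsto\psi_x(e^{\lambda s})$ is left continuous and increases from $0$ to $\infty$. Therefore $\theta_x(r)$ is finite and
\begin{equation}\label{eq:theta}
\psi_x\big(e^{\theta_x(r)s}\big)\le r.
\end{equation}
In particular, $\theta_x(r)<0$ for $r<1$. For $f:V\to(0,\infty)$, write $Lf(x)=\theta_x(f(x))$.

We call $\hat u:V\to(0,\infty)$ a \emph{Lyapunov ratio} if there are functions $u_n:V\to(0,\infty)$ and a constant $c>0$ such that
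\begin{equation}\label{eq:ratio}
Pu_n<\infty,\qquad u_n\ge c,\qquad \sup_n\gamma(u_n)<\infty,\qquad u_n/Pu_n\to\hat u\ \text{ pointwise}.
\end{equation}

\begin{condition}\label{cond1}
For some Lyapunov ratio $\hat u$, the function $L\hat u$ has finite level sets, and there are $\sigma>0$, $\eta\in(0,1)$ and a finite $K\subset V$ with $L\hat u(x)\ge-\sigma\theta_x(\eta)$ for all $x\notin K$.
\end{condition}

\begin{condition}\label{cond2}
For some Lyapunov ratio $\hat u$, possibly a different one, $\log\hat u$ has finite level sets.
\end{condition}

The sequence in \eqref{eq:ratio} enters only through the following consequence.

\begin{lemma}\label{lem:u}
If $\hat u$ is a Lyapunov ratio, there is $u:V\to[c,\infty)$ with $\gamma(u)<\infty$ and $\hat u\,Pu\le u$.
\end{lemma}

\begin{proof}
Take $u=\liminf_nu_n$. Both inequalities follow from Fatou's lemma. By the first, $u$ is finite somewhere. By the second and irreducibility, it is finite everywhere.
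\end{proof}

\subsection{Joint LDP for the empirical measure and empirical flow}
For $(\mu,Q)\in\Lambda$, let $m_x(\dd s)=s^{-1}\mu(x,\dd s)$, a possibly infinite measure on $(0,\infty)$. Let
\[
\mathcal D=\{(\mu,Q)\in\Lambda:\ m_x(1)=Q^+(x)=Q^-(x)\text{ for all }x\in V\}.
\]
On $\mathcal D$, denote this common value by $Q_x$, and put $\tilde Q_x=Q(x,\cdot)/Q_x$ and $\tilde\mu_x=m_x/Q_x$. When $Q_x=0$, put $\tilde Q_x=p_x$ and $\tilde\mu_x=\psi_x$. The rate function is
\[
I(\mu,Q)=\sum_{x\in V}\Big[Q_xH(\tilde Q_x|p_x)+Q_xH(\tilde\mu_x|\psi_x)+\zeta(x)\mu(x,\{\infty\})\Big]
\]
on $\mathcal D$, and $I=\infty$ on $\Lambda\setminus\mathcal D$.

\begin{theorem}\label{thm:weak}
Give $L^1_+(E)$ the bounded weak* topology. Under Assumption \ref{ass} and Condition \ref{cond1}, the function $I$ is convex and has compact level sets, and
\begin{align}
\limsup_{t\to\infty}\frac1t\log\PP_\gamma(Z_t\in\mathcal C)&\le-\inf_{\mathcal C}I
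&&\text{for every closed }\mathcal C\subset\Lambda,\label{eq:upper}\\
\liminf_{t\to\infty}\frac1t\log\PP_\gamma(Z_t\in\mathcal O)&\ge-\inf_{\mathcal O}I
&&\text{for every open }\mathcal O\subset\Lambda.\label{eq:lower}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:strong}
If Condition \ref{cond2} holds in addition, the same conclusions are true for the strong topology.
\end{theorem}

\begin{remark}
The case $\gamma=\delta_x$ contains Theorems 3.4 and 3.5 of \cite{JJW}, and the case of general $\gamma$ contains their Remark 3.6. Two hypotheses made there have been dropped: that each vertex of $(V,E)$ has finite degree, and that $\hat u(x)<\psi_x(e^{\zeta(x)s})$ for $x\notin K$. For finite $V$, both conditions hold with $u_n=1$ and $K=V$.
\end{remark}

\subsection{An example}
Let $V=\{0,1,2,\dots\}$, let $\gamma=\delta_0$, and let $\psi_0$ be arbitrary. For $y\ge1$, set $p_{0y}=2^{-y}$, $p_{y0}=1$ and $\psi_y=\delta_{1/(y+1)}$. With $u_n(x)=x+1$ we get $\hat u(y)=y+1$ and $\theta_y(r)=(y+1)\log r$ for $y\ge1$. Both conditions hold, with $\sigma=1$, $\eta=1/2$ and $K=\{0\}$. The LDP thus holds in the strong topology, although the vertex $0$ has infinite degree.

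\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}
Condition \ref{cond1} is used only for exponential tightness. The upper bound on compact sets and the lower bound are proved under Assumption \ref{ass} alone, for both topologies at once.

\subsection{Exponential supermartingales}
For a measurable $g:E\times(0,\infty)\to\RR$ and $w:V\to[0,\infty]$, define
\[
A_n(g)=\sum_{k=1}^ng(X_{k-1},X_k,\tau_k),\qquad
P_gw(x)=\sum_{y:(x,y)\in E}p_{xy}\,w(y)\int e^{g(x,y,s)}\psi_x(\dd s).
\]

\begin{lemma}\label{lem:mart}
If $P_gw\le w$, $\inf w>0$ and $\gamma(w)<\infty$, then $\sup_{t>0}\EE_\gamma e^{A_{N_t+1}(g)}<\infty$.
\end{lemma}

\begin{proof}
The process $w(X_n)e^{A_n(g)}$ is a nonnegative $(\mathcal F_n)$-supermartingale. Optional stopping at $N_t+1$ bounds the expectation by $\gamma(w)/\inf w$.
\end{proof}

\subsection{Exponential tightness}

\begin{proposition}\label{prop:tight}
Under Condition \ref{cond1}, there are constants $B,C$ and sets $\mathcal K_r\subset\Lambda$, compact for the bounded weak* topology, such that $\PP_\gamma(Z_t\notin\mathcal K_r)\le Ce^{-(r-B)t}$ for all $r,t>0$.
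\end{proposition}

\begin{proof}
The function $U=\frac12 1_{K^c}L\hat u$ is nonnegative and has finite level sets. Let $\alpha=\frac{\sigma+2}{2\sigma+2}\in(0,1)$, so that $\alpha-(1-\alpha)/\sigma=\frac12$, and let $a=-(1-\alpha)\log\eta>0$. For $x\notin K$, Condition \ref{cond1} gives $U(x)\le\alpha L\hat u(x)+(1-\alpha)\theta_x(\eta)$. By H\"older's inequality and \eqref{eq:theta},
\[
\psi_x\big(e^{U(x)s}\big)\le\hat u(x)^\alpha\eta^{1-\alpha}=e^{-a}\hat u(x)^\alpha,\qquad x\notin K.
\]
Since $K$ is finite, there is $B>0$ with $\psi_x(e^{-B(s\wedge1)})\le e^{-a}\hat u(x)^\alpha$ for all $x\in K$. Put
\[
g(x,y,s)=a+U(x)s-B(s\wedge1)1_K(x).
\]
With $u$ from Lemma \ref{lem:u}, Jensen's inequality gives $P_g(u^\alpha)\le\hat u^\alpha(Pu)^\alpha\le u^\alpha$. So Lemma \ref{lem:mart} applies with $w=u^\alpha$. By \eqref{eq:overshoot} and the bound $\sum_{k\le N_t+1}(\tau_k\wedge1)\le t+1$,
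\[
A_{N_t+1}(g)\ge t\big(a\|Q_t\|+\mu_t(U)\big)-B(t+1).
\]
By Markov's inequality, the event $\{a\|Q_t\|+\mu_t(U)>r\}$ has probability at most $Ce^{-(r-B)t}$. Outside this event, \eqref{eq:pathwise} shows that $Z_t$ belongs to
\begin{equation}\label{eq:Kr}
\mathcal K_r=\{\mu:\mu(a/s+U)\le r\}\times\{Q:\|Q\|\le r/a\}.
\end{equation}
The function $a/s+U(x)$ is continuous and nonnegative on $V\times(0,\infty]$ and has compact level sets. Thus the first factor is closed and tight, hence compact by Prokhorov's theorem. The second factor is a closed subset of a compact ball.
\end{proof}

\subsection{Upper bound}
Let $\mathcal L$ be the set of affine functions $\ell:\Lambda\to\RR$ that are lower semicontinuous for the bounded weak* topology and satisfy $C_\ell:=\sup_{t>0}\EE_\gamma e^{t\ell(Z_t)}<\infty$. For $\ell\in\mathcal L$ and $r\in\RR$, the set $\{\ell>r\}$ is open in both topologies, and
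\begin{equation}\label{eq:cheb}
\PP_\gamma(\ell(Z_t)>r)\le C_\ell\,e^{-rt}.
\end{equation}

\begin{lemma}\label{lem:sup}
We have $I\le\sup_{\ell\in\mathcal L}\ell$ on $\Lambda$.
\end{lemma}

\begin{proof}
A \emph{test at $x$} is a triple $(b,G,\varphi)\in[0,\infty)\times C_b(V)\times C_b(0,\infty)$ such that
\begin{equation}\label{eq:test}
e^b\,p_x(e^G)\,\psi_x(e^\varphi)<1.
\end{equation}
Let $W\subset V$ be finite. For each $x\in W$, take a test $(b_x,G_x,\varphi_x)$ in which $G_x$ and $\varphi_x$ have compact support, and take $\lambda_x\ge0$ with $\psi_x(e^{\lambda_xs})<\infty$. For $M>0$, the function
\[
h_x(s)=\varphi_x(s)/s+\lambda_x(1-M/s)_+
\]
is bounded and continuous on $(0,\infty]$. Let $g(x,y,s)=b_x+G_x(y)+sh_x(s)$ for $x\in W$, and $g=0$ otherwise. By \eqref{eq:test} and dominated convergence, we can fix $M$ so large that $P_g1\le1$. Now put
\[
\ell(\mu,Q)=\sum_{x\in W}\Big[b_xQ^-(x)+\sum_yQ(x,y)G_x(y)+\int h_x(s)\,\mu(x,\dd s)\Big].
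\]
This function is affine. It is lower semicontinuous because $b_x\ge0$, the map $Q\mapsto Q^-(x)$ is a supremum of finite sums of coordinates, and the other terms are continuous. Since $h_x(s)\ge-\|\varphi_x\|_\infty/s$, formulas \eqref{eq:overshoot} and \eqref{eq:pathwise} give
\[
t\ell(Z_t)\le A_{N_t+1}(g)+\sum_{x\in W}\big(b_x+\|\varphi_x\|_\infty\big).
\]
Hence $\ell\in\mathcal L$, by Lemma \ref{lem:mart} with $w=1$.

Fix $(\mu,Q)\in\Lambda$. The integral of $h_x$ is at least $m_x(\varphi_x)+\lambda_x\mu(x,\{\infty\})$. Taking the supremum over the $\lambda_x$, we obtain
\begin{equation}\label{eq:sup}
\sup_{\ell\in\mathcal L}\ell(\mu,Q)\ge\sum_{x\in W}\Big[b_xQ^-(x)+\sum_yQ(x,y)G_x(y)+m_x(\varphi_x)+\zeta(x)\mu(x,\{\infty\})\Big].
\end{equation}
This extends to tests without compact support, provided that for each $x\in W$ either $m_x$ is finite or $\varphi_x\ge0$. Indeed, multiply $G_x$ and $\varphi_x$ by continuous compactly supported cutoffs with values in $[0,1]$ that increase to $1$. By dominated or monotone convergence, the strict inequality \eqref{eq:test} eventually holds and the right side of \eqref{eq:sup} converges.

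Case 1: $(\mu,Q)\notin\mathcal D$. Since $\sum_xQ^-(x)=\sum_xQ^+(x)<\infty$, some $x$ satisfies $Q^-(x)>Q^+(x)$ or $m_x(1)\ne Q^+(x)$. Take $W=\{x\}$ and the constant test $(b,-b-\beta-1,\beta)$. The right side of \eqref{eq:sup} is at least
\[
b\big(Q^-(x)-Q^+(x)\big)+\beta\big(m_x(1)-Q^+(x)\big)-Q^+(x).
\]
If $Q^-(x)>Q^+(x)$, take $\beta=0$ and let $b\to\infty$. Otherwise take $b=0$ and let $\beta\to\pm\infty$, with the sign of $m_x(1)-Q^+(x)$. In both cases the supremum is infinite.

Case 2: $(\mu,Q)\in\mathcal D$. Then $Q(x,\cdot)=Q_x\tilde Q_x$ and $m_x=Q_x\tilde\mu_x$. Take $b_x=0$, and optimize separately over $G_x$ with $p_x(e^{G_x})<1$ and over $\varphi_x$ with $\psi_x(e^{\varphi_x})<1$. By \eqref{eq:DV}, the right side of \eqref{eq:sup} becomes the sum of the terms of $I(\mu,Q)$ indexed by $W$. Let $W\uparrow V$.
\end{proof}

\begin{proposition}\label{prop:upper}
In either topology, \eqref{eq:upper} holds for every compact $\mathcal C$.
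\end{proposition}

\begin{proof}
Let $r<\inf_{\mathcal C}I$. By Lemma \ref{lem:sup}, the open sets $\{\ell>r\}$, $\ell\in\mathcal L$, cover $\mathcal C$. Apply \eqref{eq:cheb} to a finite subcover and let $r\uparrow\inf_{\mathcal C}I$.
\end{proof}

\subsection{Lower bound}
Fix $o\in V$ with $\gamma(o)>0$, and let $\rho=\min\{n\ge1:X_n=o\}$. Under $\PP_o$, the process is a concatenation of independent copies of the excursion $(X_0,\tau_1,X_1,\dots,\tau_\rho,X_\rho)$. Denote the law of this excursion by $\Pi$. Its duration and its contribution to the empirical pair are
\[
T=S_\rho,\qquad Y=\Big(\sum_{k=1}^\rho\tau_k\delta_{(X_{k-1},\tau_k)},\ \sum_{k=1}^\rho\delta_{(X_{k-1},X_k)}\Big).
\]
Let $\mathcal R$ be the set of probability laws $R$ on excursions with $R(T+\rho)<\infty$ and $H(R|\Pi)<\infty$. For $R\in\mathcal R$, let $R(Y)$ be the pair of mean measures, and put
\[
z_R=\frac{R(Y)}{R(T)}\in\Lambda,\qquad j_R=\frac{H(R|\Pi)}{R(T)}.
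\]
The first lemma says that the process can stay near $z_R$ at cost $j_R$ per unit time.

\begin{lemma}\label{lem:tilt}
If $R\in\mathcal R$ and $\mathcal O\subset\Lambda$ is a strongly open set containing $z_R$, then
\[
\liminf_{t\to\infty}\frac1t\log\PP_o(Z_t\in\mathcal O)\ge-j_R.
\]
\end{lemma}

\begin{proof}
Let $\PP^R$ be the law under which the successive excursions $\omega_1,\omega_2,\dots$ are independent with law $R$. Write $T_i=T(\omega_i)$ and $Y_i=Y(\omega_i)$. If $k(t)$ is the number of excursions completed by time $t$, then
\[
Y_1+\dots+Y_{k(t)}\le tZ_t\le Y_1+\dots+Y_{k(t)+1}
\]
as pairs of measures. By the strong law of large numbers, $k(t)/t\to1/R(T)$, and the integral of any bounded nonnegative function against either component of $Z_t$ converges $\PP^R$-a.s.\ to the corresponding integral for $z_R$. Countably many such functions determine weak convergence of $\mu_t$. The indicators of single edges and the constant $1$ determine norm convergence of $Q_t$, by Scheff\'e's lemma. So $Z_t\to z_R$ in the strong topology, $\PP^R$-a.s.

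Fix $\epsilon>0$, let $n=\lceil(1+\epsilon)t/R(T)\rceil$, and consider the event
\[
\Omega_t=\Big\{\sum_{i=1}^nT_i>t,\quad Z_t\in\mathcal O,\quad \sum_{i=1}^n\log\frac{\dd R}{\dd\Pi}(\omega_i)\le n\big(H(R|\Pi)+\epsilon\big)\Big\}.
\]
It depends only on $\omega_1,\dots,\omega_n$, and $\PP^R(\Omega_t)\to1$ by the above and the strong law. Changing the law of these $n$ excursions gives
\[
\PP_o(Z_t\in\mathcal O)\ge\PP_o(\Omega_t)\ge e^{-n(H(R|\Pi)+\epsilon)}\,\PP^R(\Omega_t).
\]
Let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

The second lemma relates excursions to the rate function.

\begin{lemma}\label{lem:key}
Let $f\in C_b(V\times(0,\infty])$, let $F:E\to\RR$ be bounded, and put $g(x,y,s)=sf(x,s)+F(x,y)$. If $\EE_oe^{A_\rho(g)}\le1$, then
\[
\mu(f)+\langle Q,F\rangle\le I(\mu,Q)\qquad\text{for all }(\mu,Q)\in\Lambda.
\]
\end{lemma}

\begin{proof}
Set $w(o)=1$, and $w(x)=\EE_xe^{A_\rho(g)}\in(0,\infty]$ for $x\ne o$. Conditioning on the first step gives
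\begin{equation}\label{eq:super}
P_gw(x)=\EE_xe^{A_\rho(g)}\le w(x),\qquad x\in V.
\end{equation}
If $w(x)<\infty$, then \eqref{eq:super} forces $w(y)<\infty$ for all $(x,y)\in E$, and also $\psi_x(e^{sf(x,s)})<\infty$. By irreducibility, $w$ and these integrals are finite at every state. For $\lambda<f(x,\infty)$ we have $f(x,s)>\lambda$ for large $s$, and so $\psi_x(e^{\lambda s})<\infty$. Therefore
\begin{equation}\label{eq:infty}
f(x,\infty)\le\zeta(x),\qquad x\in V.
\end{equation}

We may assume $I(\mu,Q)<\infty$. On $E\times(0,\infty)$, consider the measures
\[
\nu(x,y,\dd s)=Q(x,y)\,\tilde\mu_x(\dd s),\qquad \nu_0(x,y,\dd s)=Q_x\,p_{xy}\,\psi_x(\dd s),
\]
both of mass $\|Q\|$. The density $q=\dd\nu/\dd\nu_0$ exists, and additivity of the entropy gives
\[
H_0:=\nu_0(q\log q-q+1)=\sum_xQ_x\big[H(\tilde Q_x|p_x)+H(\tilde\mu_x|\psi_x)\big]<\infty.
\]
Since $\sum_ys\,\nu(x,y,\dd s)=\mu(x,\dd s)$ on $(0,\infty)$, the function $g$ is $\nu$-integrable, and
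\[
\mu(f)+\langle Q,F\rangle=\nu(g)+\sum_xf(x,\infty)\,\mu(x,\{\infty\}).
\]
In view of \eqref{eq:infty}, it remains to show that $\nu(g)\le H_0$.

Let $D(x,y)=\log w(y)-\log w(x)$. By \eqref{eq:super}, $\nu_0(e^{g+D})\le\nu_0(1)$. So the right side of Young's inequality
\[
q\,(g+D)\le(q\log q-q+1)+(e^{g+D}-1)
\]
is $\nu_0$-integrable, with integral at most $H_0$. It follows that $\langle Q,D_+\rangle=\nu(D_+)<\infty$ and that $\nu(g+D)\le H_0$.

Finally we check that $\nu(D)=0$. Define $D_n$ like $D$, with $\log w$ truncated to $[-n,n]$. As $Q$ is summable and $Q^+=Q^-$, we have $\langle Q,D_n\rangle=0$. Since $(D_n)_\pm\uparrow D_\pm$, monotone convergence gives $\langle Q,D_-\rangle=\langle Q,D_+\rangle$, and we have seen that the latter is finite.
\end{proof}

\begin{proposition}\label{prop:lower}
In either topology, \eqref{eq:lower} holds for every open $\mathcal O$.
\end{proposition}

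\begin{proof}
It suffices to treat the strong topology. Let $\mathcal M$ be the space of finite signed measures on $V\times(0,\infty]$, with the weak topology defined by $C_b$. Then $\Lambda$ is a topological subspace of the Hausdorff locally convex space $\mathcal X=\mathcal M\times L^1(E)$. Define
\[
J(z)=\inf\{j_R:R\in\mathcal R,\ z_R=z\},\qquad z\in\mathcal X,
\]
with $\inf\emptyset=\infty$. Let $\bar J$ be the largest lower semicontinuous minorant of $J$. The two functions have the same infimum on every open subset of $\mathcal X$, and $J=\infty$ outside $\Lambda$. Since $\PP_\gamma\ge\gamma(o)\PP_o$, Lemma \ref{lem:tilt} reduces the claim to the inequality $\bar J\le I$ on $\Lambda$.

The function $J$ is convex. Indeed, given $R_1,R_2\in\mathcal R$ and weights $\alpha_1,\alpha_2\ge0$ with sum $1$, let $R\in\mathcal R$ be proportional to $\alpha_1R_1/R_1(T)+\alpha_2R_2/R_2(T)$. Then $z_R=\alpha_1z_{R_1}+\alpha_2z_{R_2}$, and convexity of the entropy gives $j_R\le\alpha_1j_{R_1}+\alpha_2j_{R_2}$. The epigraph of $\bar J$ is the closure of that of $J$, so $\bar J$ is convex too. By the Fenchel--Moreau theorem, it is enough to show that every continuous affine minorant of $J$ is at most $I$ on $\Lambda$.

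On $\Lambda$, such a minorant has the form $\mu(f)+\langle Q,F\rangle$ with $f\in C_b$ and $F$ bounded, because an additive constant can be absorbed into $f$. Let $g$ be as in Lemma \ref{lem:key}, and write $A=A_\rho(g)$. The value of the minorant at $z_R$ is $R(A)/R(T)$, so
\begin{equation}\label{eq:gibbs}
R(A)\le H(R|\Pi)\qquad\text{for all }R\in\mathcal R.
\end{equation}
The variable $A$ is bounded on $\{T+\rho\le n\}$, and $c_n=\Pi(e^A1_{\{T+\rho\le n\}})$ is positive for large $n$. The law $R=c_n^{-1}e^A1_{\{T+\rho\le n\}}\Pi$ belongs to $\mathcal R$ and has $H(R|\Pi)=R(A)-\log c_n$. Thus \eqref{eq:gibbs} gives $c_n\le1$. Letting $n\to\infty$, we find $\EE_oe^A\le1$, and Lemma \ref{lem:key} gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The lower bound is Proposition \ref{prop:lower}. For closed $\mathcal C$, apply Proposition \ref{prop:upper} to $\mathcal C\cap\mathcal K_r$ and Proposition \ref{prop:tight} to $\mathcal K_r^c$. Letting $r\to\infty$ gives \eqref{eq:upper}.

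For $\ell\in\mathcal L$, comparing \eqref{eq:lower} with \eqref{eq:cheb} shows that $I\ge r$ on $\{\ell>r\}$ for every $r$. Hence $\ell\le I$. With Lemma \ref{lem:sup} this gives $I=\sup_{\ell\in\mathcal L}\ell$, so $I$ is convex and lower semicontinuous. Likewise, \eqref{eq:lower} shows that $I\ge r-B$ on the open set $\mathcal K_r^c$. Each level set of $I$ is therefore a closed subset of some $\mathcal K_r$.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}
Propositions \ref{prop:upper} and \ref{prop:lower} already cover the strong topology, so only the tightness estimate has to be strengthened.

\begin{proposition}\label{prop:strong}
Under Conditions \ref{cond1} and \ref{cond2}, Proposition \ref{prop:tight} holds with sets that are compact for the strong topology.
\end{proposition}

\begin{proof}
Take $\hat u$ from Condition \ref{cond2} and the corresponding $u$ from Lemma \ref{lem:u}. For each $x$, choose finite sets $V_{x,j}\uparrow V$, $j\ge1$, with $p_x(V_{x,j}^c)\le2^{-j}$. Define on $E$
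\[
F_1(x,y)=\log\hat u(x),\qquad F_2(x,y)=\log\frac{1+\#\{j:y\notin V_{x,j}\}}{2}.
\]
Then $P_{F_1}u\le u$ and $P_{F_2}1\le1$. Let $F=F_1+F_2$. Applying Lemma \ref{lem:mart} and Markov's inequality to $F_1$ and to $F_2$, we get a constant $C'$ such that
\begin{equation}\label{eq:F}
\PP_\gamma(\langle Q_t,F\rangle>2r)\le C'e^{-rt},\qquad r,t>0.
\end{equation}

The level sets of $F$ are finite. Indeed, as $F_2\ge-\log2$, an upper bound on $F(x,y)$ leaves finitely many $x$, and then finitely many $y$ for each $x$. In particular, $F+m\ge0$ for some $m\ge0$. With $a$ as in \eqref{eq:Kr}, consider
\[
\mathcal Q_r=\{Q\in L^1_+(E):\|Q\|\le r/a,\ \langle Q,F\rangle\le2r\}.
\]
This set is bounded, and it is norm closed by Fatou's lemma applied to $F+m$. Each of its elements has mass at most $(2r+mr/a)/n$ outside the finite set $\{F+m\le n\}$. Hence $\mathcal Q_r$ is norm compact. Replace the second factor in \eqref{eq:Kr} by $\mathcal Q_r$. By \eqref{eq:F}, the estimate of Proposition \ref{prop:tight} persists, with $C+C'$ in place of $C$.
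\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Repeat the proof of Theorem \ref{thm:weak}, using Proposition \ref{prop:strong} in place of Proposition \ref{prop:tight}.
\end{proof}

\end{document}
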